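# Multiple cover formulas for K3 geometries by absolute localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a K3 surface $S$ and a curve $C$, Oberdieck proved a multiple cover formula for the reduced rank 1 Donaldson–Thomas theory of $S\times C$ relative to fibers. We give a shorter proof, based on two observations:

(i) On the ordinary Hilbert scheme of $S\times\mathbb P^1$, the reduced class of every torus fixed locus is an Euler class that can be read off from $K$-theory.

(ii) By hard Lefschetz, the same fixed loci compute the invariants of the cap $(S\times\mathbb P^1)/S_\infty$.

The proof needs no second cosection and no localization on relative moduli spaces. We recover the formulas for $S\times E$ and for the genus 0 Gromov–Witten theory of $S^{[n]}$, together with the rank 1 wall-crossing term and its evaluation.

## 1 Introduction

### 1.1 Overview

Fix a complex projective K3 surface $S$ and an integer $n\ge0$. Curves in $S\times C$ and in the Hilbert scheme $S^{[n]}$ are counted with reduced virtual classes. A multiple cover formula recovers these counts from the case where the curve class on $S$ is primitive. The main theorem of [O1] is such a formula for $S\times C$, with descendents and relative conditions. We reprove it here and then deduce its applications.

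### 1.2 Multiple cover formula: $S\times C$

Call $\beta\in\operatorname{Pic}(S)$ *positive* if $\beta\cdot H>0$ for some ample $H$. Nonzero effective classes are positive. Let $w=(\beta,m)$ with $\beta$ positive and $m\in\mathbb Z$.

For a smooth curve $C$ of genus $g$, consider the Hilbert scheme of $S\times C$ relative to $k$ fibers which parametrizes subschemes of class $\beta+n[C]$ with $\operatorname{ch}_3=m$. We write its reduced invariants as
$$Z^{w}_{g,k}(f\,|\,\lambda_1,\dots,\lambda_k).$$
Here $\lambda_i\in H^*(S^{[n]})$ are the relative conditions, and $f$ is a polynomial in the descendents $\tau_j(\alpha)$, $\alpha\in H^*(S)$, placed at points of $C$. See Section 2 for details.

For each $r\mid\beta$ choose a projective K3 surface $S_r$ and an isometry $\varphi_r:H^2(S,\mathbb R)\to H^2(S_r,\mathbb R)$ such that $\varphi_r(\beta/r)$ is a primitive positive class. The isometry acts on insertions as explained in Section 2.2.

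**Theorem 1.** *For all $g,k\ge0$ and all insertions,*
$$Z^{w}_{g,k}(f\,|\,\lambda_1,\dots,\lambda_k)=\sum_{r\mid w}(-1)^{m-m/r}\,Z^{(\varphi_r(\beta/r),\,m/r)}_{g,k}(\varphi_rf\,|\,\varphi_r\lambda_1,\dots,\varphi_r\lambda_k).$$

Multiplying by $(-p)^m$ and summing over $m$ gives the theorem of [O1, §5.3].

### 1.3 Multiple cover formula: $S\times E$

For an elliptic curve $E$, let $\mathsf{DT}_{m,(\beta,n)}$ be the degree of the reduced class of $\operatorname{Hilb}_m(S\times E,(\beta,n))/E$. Let $c(h,n,m)$ be the coefficient of $q^h\tilde q^{\,n}p^m$ in $1/\chi_{10}$, where $\chi_{10}$ is the Igusa cusp form, expanded as in [OP1]. For primitive $\beta$ it is proven in [OS, OPi] that
$$\mathsf{DT}_{m,(\beta,n)}=(-1)^{m+1}c(\beta^2/2,\,n-1,\,m).\tag{1}$$

**Theorem 2.** *For every effective $\beta\ne0$,*
$$\mathsf{DT}_{m,(\beta,n)}=(-1)^{m+1}\sum_{r\mid(\beta,m)}\frac1r\,c\Big(\frac{\beta^2}{2r^2},\,n-1,\,\frac mr\Big).$$

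### 1.4 Multiple cover formula: Hilb

As in [O1], curve classes on $S^{[n]}$ are written $\beta+mA$, with $A$ the extremal class of the Hilbert–Chow morphism.

**Theorem 3.** *For $k\le3$, the reduced genus $0$ Gromov–Witten invariants satisfy*
$$\langle\lambda_1,\dots,\lambda_k\rangle^{S^{[n]}}_{\beta+mA}=\sum_{r\mid(\beta,m)}r^{k-3}(-1)^{m-m/r}\langle\varphi_r\lambda_1,\dots,\varphi_r\lambda_k\rangle^{S_r^{[n]}}_{\varphi_r(\beta/r)+\frac mrA}.$$

### 1.5 Wall-crossing and Quot schemes

The other rank 1 results of [O1] follow with little extra work. Its higher rank statements are not treated here.

Let $\mathsf{GW}_{E,\beta,m}$ be the reduced count of maps $E\to S^{[n]}$ in class $\beta+mA$ up to translation. Let $\mathsf Q_{n,(\beta,m)}$ be the reduced virtual Euler number of $\operatorname{Quot}(I_\eta,(0,\beta,m))$, where $\eta\in S^{[n]}$. Put
$$\Theta=(p^{1/2}-p^{-1/2})\prod_{j\ge1}\frac{(1-pq^j)(1-p^{-1}q^j)}{(1-q^j)^2},\qquad\Delta(q)=q\prod_{j\ge1}(1-q^j)^{24},$$
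and $\mathbf G=-\Theta^2(p\frac d{dp})^2\log\Theta$.

**Theorem 4.** *(a) We have*
$$\mathsf{DT}_{m,(\beta,n)}=\mathsf{GW}_{E,\beta,m}-\chi_{\rm top}(S^{[n]})\sum_{r\mid w}\frac{(-1)^m}r\,\mathsf Q_{n,w/r}.$$
*(b) The number $\mathsf Q_{n,(\beta,m)}=:\mathsf Q_{n,h,m}$ depends on $\beta$ only through $\beta^2=2h-2$, and*
$$\mathsf Q_n(p,q):=\sum_{h\ge0}\sum_m\mathsf Q_{n,h,m}\,p^mq^{h-1}=\frac{\mathbf G^n}{\Theta^2\Delta(q)}.$$

### 1.6 Earlier work

The proof in [O1] degenerates to the cap and localizes on its relative Hilbert scheme. It then has four parts:

- it computes the fixed obstruction theory as a complex;
- it constructs a second cosection, following Pandharipande and Thomas [PT];
- it disposes of the mixed and rubber fixed loci;
- it evaluates the remaining loci through the virtual classes of Quot schemes and nested Hilbert schemes, using [GT] and [EGL].

Cosections and universality are also the basis of [MT] and of the recent paper [OP2].

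Here the first, second and fourth parts are replaced by one identity in $K$-theory (Lemma 3.2) and a pushforward along a projective bundle. The third does not arise, because we localize only on the absolute Hilbert scheme. That calculation determines the cap up to a skew form on $H^*(S^{[n]})$, and hard Lefschetz forces this form to vanish (Proposition 4.1). We have not found this last argument in the literature.

Several ideas are borrowed. The principle that only uniformly thickened subschemes contribute is from [PT]. The rescaling of the torus weight, the density argument of Lemma 2.1, and the reduction to the cap are as in [O1]; the last goes back to [OkP]. Presenting flags of ideals as zero loci in projective bundles, and comparing virtual classes by Siebert's formula [Si], is the method of Gholampour and Thomas [GT]. We prove the case we need directly. Formula (6) is a version of the vertex formula of [MNOP].

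### 1.7 Plan of the paper

Section 2 collects the general facts we use. Section 3 treats $S\times\mathbb P^1$, and Section 4 proves Theorem 1. Theorems 2–4 are deduced in Section 5.

## 2 Definitions and standard facts

### 2.1 Descendents

Cohomology has real coefficients, and degrees are complex degrees. Let $\mathbb D$ be the symmetric algebra on symbols $\tau_j(\alpha)$, $j\ge0$, which are linear in $\alpha\in H^*(S)$ and have degree $j+\deg\alpha$. For $K$-classes $G,G'$ on $B\times S$, with projection $\pi$ to $B$, put
$$\tau_j(\alpha)[G]=-\pi_*(\operatorname{ch}_{j+2}(G)\,\alpha),\qquad\chi(G,G')=R\pi_*R\mathcal Hom(G,G').$$
This defines $f[G]\in H^*(B)$ for every $f\in\mathbb D$. If $\mathcal I$ is the universal ideal sheaf on $S^{[n]}\times S$, we write $\bar f=f[\mathcal I]$. By Li, Qin and Wang [LQW],
$$\mathbb D\to H^*(S^{[n]}),\quad f\mapsto\bar f\quad\text{is surjective.}\tag{2}$$

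### 2.2 Isometries

Extend an isometry $\varphi:H^2(S)\to H^2(S')$ to $H^*(S)$ by preserving the unit and the point class. It acts on $\mathbb D$ by $\tau_j(\alpha)\mapsto\tau_j(\varphi\alpha)$. It acts on the Nakajima basis of each $H^*(S^{[a]})$ by $\prod\mathfrak q_{j_i}(\alpha_i)1\mapsto\prod\mathfrak q_{j_i}(\varphi\alpha_i)1$.

**Lemma 2.1.** *For every $a$, the map $\varphi:H^*(S^{[a]})\to H^*(S'^{[a]})$ is a ring isomorphism preserving integrals, and $(\varphi\otimes\varphi)\operatorname{ch}(\mathcal I)=\operatorname{ch}(\mathcal I')$. In particular $\varphi\bar f=\overline{\varphi f}$, and $\varphi\otimes\varphi$ preserves the class of the diagonal.*

*Proof.* These conditions are polynomial in $\varphi$. They hold for parallel transport in a family of complex K3 surfaces, since Douady spaces and Nakajima correspondences exist in families. Any two K3 surfaces are deformation equivalent, and the monodromy group has index two in $O(H^2(S,\mathbb Z))$ and contains reflections [H, Ch. 7]. By Borel's density theorem, parallel transports are therefore Zariski dense among all isometries. ∎

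### 2.3 Reduced classes

Let $M$ be a projective scheme with a perfect obstruction theory. Let $T=[E_0\to E_1]$ be its virtual tangent complex and $\mathsf C\subset E_1$ the Behrend–Fantechi cone. Suppose the obstruction sheaf has a surjective cosection. By [KL, §4], the cycle $[\mathsf C]$ is supported in the subbundle $E'=\ker(E_1\to\mathcal O)$. The reduced class is
$$[M]^{\rm red}=0^!_{E'}[\mathsf C]\in A_{\operatorname{rk}T+1}(M).$$

**Lemma 2.2.** *Suppose that the scheme $M$ is the zero locus of a section of a vector bundle $W$ on a smooth projective variety $P$. Suppose also that*
$$T=T_P-W-\mathcal O^{\ell}$$
*in $K^0(M)$ for some $\ell\ge1$. Then the pushforward of $[M]^{\rm red}$ to $P$ is $e(W)$ if $\ell=1$, and zero if $\ell\ge2$.*

*Proof.* We follow Siebert [Si]. By its construction, $\mathsf C$ fits into an exact sequence of cones
$$0\to T_P|_M\to C_{M/P}\times_ME_0\to\mathsf C\to0.$$
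Its Segre class is therefore $s(\mathsf C)=c(T_P-E_0)\cap s(M,P)$, by [F, Ex. 4.1.6]. Put $W'=W\oplus\mathcal O^{\ell-1}$. Since $c(E')=c(E_1)$, [F, Ex. 4.1.8] gives
$$[M]^{\rm red}=\{c(E_1)\cap s(\mathsf C)\}_{\operatorname{rk}T+1}=\{c(W')\cap s(M,P)\}_{\dim P-\operatorname{rk}W'}.$$
As $M$ is also the zero locus of a section of $W'$, the right side is the localized Euler class of $W'$ [F, §14.1]. It pushes forward to $e(W')$. ∎

Suppose that $\mathbb C^*$ acts on $M$, preserving the obstruction theory and the cosection. On each open and closed piece $N$ of the fixed locus, $T^{\rm fix}$ inherits a surjective cosection. The virtual localization formula reads
$$\int_{[M]^{\rm red}}a=\sum_N\int_{[N]^{\rm red}}\frac a{e(T^{\rm mov})}.\tag{3}$$
This is the localization theorem of [CKL, §3] for $M\times\mathbb A^1$, with trivial action on $\mathbb A^1$ and the cosection multiplied by the coordinate. The cosection localized class of that space is $-[M]^{\rm red}$.

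### 2.4 Degeneration

For $w\ne0$, the Hilbert schemes of Section 1.2 carry the semiregularity cosection, which is natural and surjective [N]. Let $\mathbb I$ be the universal ideal sheaf and $\mathbb I_x$ its derived restriction to the fiber over a non-relative point $x\in C$. Then
$$Z^w_{g,k}(f\,|\,\lambda_1,\dots,\lambda_k)=\int_{[\operatorname{Hilb}]^{\rm red}}f[\mathbb I_x]\prod_i\operatorname{ev}_i^*\lambda_i.$$
The class $f[\mathbb I_x]$ does not depend on $x$. In genus $0$ the reduced dimension is $2n+1$.

As in [O1, §5.1], we take as known the degeneration formula of Li and Wu [LW] in its reduced form [MPT]. Write $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_k)$, and let $\delta$ be the class of the diagonal of $S^{[n]}$. The formula gives
$$Z^w_{0,k}(ff'\,|\,\boldsymbol\lambda)=Z^w_{0,k+1}(f\,|\,\boldsymbol\lambda,\bar f')+Z^w_{0,1}(f'\,|\,\bar f\lambda_1\cdots\lambda_k),\tag{4}$$
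$$Z^w_{g+1,k}(f\,|\,\boldsymbol\lambda)=Z^w_{g,k+2}(f\,|\,\boldsymbol\lambda,\delta).\tag{5}$$
In (4) a component carrying $f'$ bubbles off. One of the two components receives all of $w$. The other has moduli space $S^{[n]}$ and contributes a classical integral.

## 3 Analysis of $S\times\mathbb P^1$

### 3.1 A tautological integral

The rank 1 torsion-free sheaves on $S$ with a fixed Chern character are the sheaves $I_\xi(-\gamma)$, $\xi\in S^{[a]}$, for fixed $\gamma$ and $a$. Their fine moduli space is $S^{[a]}$, see [HL, Ex. 4.3.6].

Let $K$ and $K'$ vary in two such spaces, with $K$ of smaller Hilbert polynomial. Nonzero maps between these sheaves are injective, so $\operatorname{Ext}^2(K,K')=\operatorname{Hom}(K',K)^\vee=0$. On the product of the two spaces, $R\pi_*R\mathcal Hom$ of the universal sheaves is therefore a complex of vector bundles
$$V=[V^0\to V^1].$$
After any base change, its kernel is the relative $\mathcal Hom$. On the bundle of lines $\mathbb P(V^0)$, the composition $\mathcal O(-1)\to V^0\to V^1$ is a *tautological section* of $V^1(1)$.

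Let $u=(\gamma,\mu)$ with $\gamma$ positive, and put $n_1=n+\mu+\gamma^2/2$. Apply this construction to $\mathcal I_1(-\gamma)$ and $\mathcal I_2$ over $S^{[n_1]}\times S^{[n]}$. Over $P=\mathbb P(V^0)$ set
$$K=\mathcal I_1(-\gamma)\otimes\mathcal O_P(-1),\qquad F=\mathcal I_2,\qquad R=\chi(K,F-K).$$
Since $\chi(K,K)=2-T_{S^{[n_1]}}$, we have $R=V(1)+T_{S^{[n_1]}}-2$. By Riemann–Roch, $\operatorname{rk}R=\gamma^2+\mu$.

Let $\mathfrak t$ be the weight one character of $\mathbb C^*$ and $t=c_1(\mathfrak t)$. For $f\in\mathbb D$ and $\lambda\in H^*(S^{[n]})$ of total degree $2n+1$, define
$$U_u(f\,|\,\lambda)=\int_Pe(V^1(1))\;e(R^\vee\mathfrak t^{-1})\;f\big[K+\mathfrak t(F-K)\big]\;\lambda.$$
In other total degrees, or if $n_1<0$, put $U_u=0$.

**Lemma 3.1.**

*(a) $U_u(f|\lambda)$ is independent of $t$.*

*(b) If $\varphi$ is an isometry and $\varphi\gamma$ is a positive class, then $U_{(\gamma,\mu)}(f|\lambda)=U_{(\varphi\gamma,\mu)}(\varphi f|\varphi\lambda)$.*

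*(c) For $D\in H^2(S)$ we have $\tau_0(D)[K+\mathfrak t(F-K)]=\overline{\tau_0(D)}-(D\cdot\gamma)\,t$.*

*Proof.* (a) The integrand is homogeneous of degree $\operatorname{rk}V^1+\operatorname{rk}R+2n+1=\dim P$.

(b) Let $z=c_1(\mathcal O_P(1))$. The class $z^je(V^1(1))$ pushes forward to $c_{j+1-\operatorname{rk}V}(-V)$ on $S^{[n_1]}\times S^{[n]}$. Compute the Chern classes of $V$ and $R$ by Grothendieck–Riemann–Roch. Then $U_u(f|\lambda)$ is obtained, by products and integrations, from $\operatorname{ch}(\mathcal I_1)$, $\operatorname{ch}(\mathcal I_2)$, $\operatorname{td}_S$, $\gamma$ and the insertions. Now apply Lemma 2.1.

(c) We have $\operatorname{ch}_2(K+\mathfrak t(F-K))=\operatorname{ch}_2(F)+t(\gamma+z)$. ∎

### 3.2 The fixed loci

Let $M$ be the absolute Hilbert scheme of $S\times\mathbb P^1$ in class $w$. Let $\mathbb C^*$ act on $\mathbb P^1$ so that the coordinate $x$ at $0$ has character $\mathfrak t$.

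On the two standard charts, an invariant ideal $I$ has the form $\bigoplus_{i\ge0}J_ix^i$ and $\bigoplus_{i\ge0}J_i'x^{-i}$. So $I$ is the same as a pair of flags of nonzero ideals of $\mathcal O_S$,
$$J_0\subset J_1\subset\cdots\subset F\supset\cdots\supset J_1'\supset J_0',$$
both stabilizing at the ideal $F$ of a length $n$ subscheme. The same description holds in families, where flatness of $\mathcal O/I$ means flatness of all $\mathcal O/J_i$ and $\mathcal O/J'_i$.

Fixing the Chern characters of all $J_i$ and $J_i'$ defines an open and closed piece $N$ of the fixed scheme. We call a strict inclusion of consecutive terms a *step*. Let $\ell$ be the number of steps in the two flags together. Since $w\ne0$, we have $\ell\ge1$.

The flags contain $\ell+1$ sheaves once consecutive repetitions are removed. Let $B$ be the product of their moduli spaces. Each step $s$ gives a complex $V_s$ on $B$ as in Section 3.1. Let $P$ be the fiber product of the $\mathbb P(V_s^0)$ over $B$, and let $W=\bigoplus_sV^1_s(1)$.

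**Lemma 3.2.** *The scheme $N$ is the zero locus of the tautological section of $W$ on $P$, and*
$$T^{\rm fix}=T_P-W-\mathcal O^\ell\quad\text{in }K^0(N).$$

*Proof.* In a family of flags, each term is the pullback of the universal sheaf of its moduli space, twisted by a line bundle from the base. For $F$ this line bundle is trivial. Each step is a fiberwise nonzero map, so it gives a line subbundle of $V_s^0$ that maps to zero in $V_s^1$. Conversely, working outwards from $F$, such subbundles give fiberwise injective maps of flat sheaves. These maps are injective with flat cokernel, so they define a family of flags. The two constructions are mutually inverse.

For the second claim put $Q_i=F-J_i$ and $Q=\sum_iQ_i\mathfrak t^i$, and define $Q'$ in the same way at $\infty$. In equivariant $K$-theory, $I=F-\iota_{0*}Q-\iota_{\infty*}Q'$. The fiber over $0$ has normal bundle $\mathfrak t^{-1}$. Expanding $T=R\Gamma(\mathcal O)-R\operatorname{Hom}(I,I)$ by adjunction gives
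$$T=T_{S^{[n]}}+\Lambda+\Lambda',\qquad\Lambda=\chi(F,Q)-\mathfrak t^{-1}\chi(Q,F)-(1-\mathfrak t^{-1})\chi(Q,Q),\tag{6}$$
where $\Lambda'$ is the corresponding term at $\infty$. The weight zero part of $\Lambda$ telescopes:
$$\Lambda^{\rm fix}=\chi(F,Q_0)-\sum_{i\ge0}\chi(Q_i,Q_i-Q_{i+1})=\sum_{i\ge0}\chi(J_i,J_{i+1}-J_i).$$
Thus a step $s=(K\subsetneq K')$, with $K$ parametrized by $S^{[a]}$, contributes
$$\chi(K,K')-\chi(K,K)=T_{S^{[a]}}+\big(V_s^0(1)-1\big)-V_s^1(1)-1.$$
The term in parentheses is the relative tangent bundle of $\mathbb P(V_s^0)$. Summing over the steps proves the claim. ∎

### 3.3 The contributions

Define
$$L_w=\sum_{r\mid w}(-1)^{m-m/r}\,U_{w/r}.$$

**Proposition 3.3.** *For $f,f'\in\mathbb D$,*
$$Z^w_{0,0}(ff')=L_w(f\,|\,\bar f')+L_w(f'\,|\,\bar f).$$

*Proof.* We may assume that $\deg f+\deg f'=2n+1$. Apply (3) to $f[\mathbb I_0]\,f'[\mathbb I_\infty]$. On each $N$ the integrand is built from the universal sheaves of the flags, so it extends to $P$. By Lemmas 2.2 and 3.2, only pieces with one step contribute, and for these we may replace $[N]^{\rm red}$ by $e(V^1(1))$.

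Suppose the step lies over $0$. Then $J_0=\dots=J_{r-1}=K$ for some $r\ge1$, and all other terms equal $F$. The numerical condition is $r\operatorname{ch}(F-K)=(0,\beta,m)$. Hence there is one piece for each $r\mid w$, and $P$ is the space of Section 3.1 for $u=w/r$. (If the piece is empty, then $e(V^1(1))=0$.) We have
$$\mathbb I_0=K+\mathfrak t^r(F-K),\qquad\mathbb I_\infty=F.$$

Insert $Q=(1+\dots+\mathfrak t^{r-1})(F-K)$ into (6). Serre duality on $S$ gives $\Lambda=(1+\dots+\mathfrak t^{r-1})(R-R^\vee\mathfrak t^{-r})$, so
$$T^{\rm mov}=\sum_{j=1}^{r-1}\big(R\mathfrak t^j-(R\mathfrak t^j)^\vee\big)-R^\vee\mathfrak t^{-r}.$$
Each term of the sum has Euler class $(-1)^{\operatorname{rk}R}=(-1)^{m/r}$. Therefore
$$\frac1{e(T^{\rm mov})}=(-1)^{m-m/r}\,e(R^\vee\mathfrak t^{-r}).$$
The contribution of the piece is thus $(-1)^{m-m/r}U_{w/r}(f|\bar f')$ with $t$ replaced by $rt$. By Lemma 3.1(a), this replacement has no effect.

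A step over $\infty$ gives the same expression with $f$ and $f'$ exchanged and $t$ replaced by $-rt$. ∎

## 4 The multiple cover formula

### 4.1 The cap

**Proposition 4.1.** *We have $Z^w_{0,1}=L_w$.*

*Proof.* Let $Y=Z^w_{0,1}-L_w$. Comparing Proposition 3.3 with the case $k=0$ of (4) gives
$$Y(f\,|\,\bar f')=-Y(f'\,|\,\bar f).$$
By (2), $Y$ therefore descends to a skew form on $H^*(S^{[n]})$. It vanishes outside total degree $2n+1$. This settles the case $n=0$, so let $n\ge1$.

Let $D\in H^2(S)$ be the real part of a holomorphic symplectic form, and put $\theta=\overline{\tau_0(D)}$. The class $D$ is orthogonal to $\operatorname{Pic}(S)$. We claim that
$$Y(\theta a,b)=Y(a,\theta b).\tag{7}$$
By Lemma 3.1(c) we have $L_w(\tau_0(D)f|\lambda)=L_w(f|\theta\lambda)$. It remains to prove the same identity for $Z^w_{0,1}$.

Let $\rho:\mathcal C\to\operatorname{Hilb}$ be the universal expansion of $(\mathbb P^1,\infty)$. Its fibers are chains of rational curves, and $\mathbb I$ is a perfect complex on $\mathcal C\times S$. The degree of $\tau_0(D)[\mathbb I]\in H^2(\mathcal C)$ on a component of a fiber is the pairing of $D$ with an algebraic class, so it is zero. Since $\rho_*\mathbb R=\mathbb R$ and $R^1\rho_*\mathbb R=0$, the Leray spectral sequence shows that $\tau_0(D)[\mathbb I]$ is pulled back from $\operatorname{Hilb}$. Restricting to the sections $0$ and $\infty$ gives $\tau_0(D)[\mathbb I_0]=\operatorname{ev}_\infty^*\theta$. This proves (7).

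The class $\theta$ is the real part of the induced symplectic form on $S^{[n]}$. It is a Kähler class for another complex structure of a hyperkähler metric [B], so it satisfies hard Lefschetz.

Suppose $Y\ne0$, and choose homogeneous $a,b$ with $Y(a,b)\ne0$ and $\deg a$ maximal. By skew-symmetry $\deg a\ge\deg b$, so $\deg a=n+j$ and $\deg b=n+1-j$ with $j\ge1$. Hard Lefschetz gives $a=\theta^{2j}a'$. Then
$$0\ne Y(a,b)=Y(a',\theta^{2j}b)=-Y(\theta^{2j}b,a').$$
But $\deg\theta^{2j}b=n+j+1>\deg a$, which contradicts maximality. ∎

### 4.2 Proof of Theorem 1

Let $Y_{g,k}$ be the difference of the two sides. Since $\varphi_r(\beta/r)$ is primitive, Proposition 4.1 on $S_r$ and Lemma 3.1(b) give
$$Z_{0,1}^{(\varphi_r(\beta/r),\,m/r)}(\varphi_rf\,|\,\varphi_r\lambda)=U_{w/r}(f\,|\,\lambda).$$
Proposition 4.1 on $S$ then says that $Y_{0,1}=0$.

The relations (4) and (5) are linear, and by Lemma 2.1 they are compatible with each $\varphi_r$. So the $Y_{g,k}$ satisfy them too. Relation (4) with $k=0$ and $f'=1$ gives $Y_{0,0}=0$. By (4) and (2), $Y_{0,k}=0$ implies $Y_{0,k+1}=0$. Finally, (5) gives the vanishing in every genus. ∎

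**Remark 4.2.** For $S\times E$ alone, Proposition 4.1 can be skipped. Choose $a_i,b_i\in\mathbb D$ with $\delta=\sum_i\bar a_i\otimes\bar b_i$. Then (4) and (5) give
$$Z^w_{1,0}(f)=\sum_iZ^w_{0,0}(fa_ib_i)-\sum_{i,j}Z^w_{0,0}(a_ib_j)\int_{S^{[n]}}\bar f\,\bar a_j\bar b_i,$$
and Proposition 3.3 computes the right side.

## 5 Proofs of the remaining results

Fix $D\in H^2(S)$ with $D\cdot\beta\ne0$. Then
$$\varphi_r(D)\cdot\varphi_r(\beta/r)=\tfrac1r\,D\cdot\beta.\tag{8}$$

The data $(S_r,\varphi_r)$ always exist. Take an elliptic K3 surface whose Picard group is generated by a section $\mathsf s$ and a fiber $\mathsf f$. For every $h\in\mathbb Z$, the class $\mathsf s+h\mathsf f$ is primitive and positive of square $2h-2$, and Witt's theorem provides the isometry. This class is effective exactly when $h\ge0$.

### 5.1 Proof of Theorem 2

By [O2, Theorems 1, 2 and §0.3],
$$Z^w_{1,0}(\tau_0(D))=(D\cdot\beta)\,\mathsf{DT}_{m,(\beta,n)}.\tag{9}$$
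Theorem 1 and (8) therefore give
$$\mathsf{DT}_{m,(\beta,n)}=\sum_{r\mid w}\frac{(-1)^{m-m/r}}r\,\mathsf{DT}_{m/r,\,(\varphi_r(\beta/r),n)}.$$
Now insert (1). For the classes $\mathsf s+h\mathsf f$ with $h<0$, both sides of (1) are zero. ∎

### 5.2 Proof of Theorem 3

Nesterov [N] shows that the quasimap wall-crossing is trivial in genus 0 with three markings:
$$\langle\lambda_1,\lambda_2,\lambda_3\rangle^{S^{[n]}}_{\beta+mA}=Z^w_{0,3}(1\,|\,\lambda_1,\lambda_2,\lambda_3).\tag{10}$$
So the case $k=3$ is contained in Theorem 1. For $k<3$, add $3-k$ insertions $\overline{\tau_0(D)}$ and use the divisor equation. By (8), each of them contributes a factor $1/r$. ∎

### 5.3 Proof of Theorem 4

(a) Relations (9), (5) and (4) give
$$(D\cdot\beta)\,\mathsf{DT}_{m,(\beta,n)}=Z^w_{0,3}\big(1\,|\,\delta,\overline{\tau_0(D)}\big)+\chi_{\rm top}(S^{[n]})\,Z^w_{0,1}(\tau_0(D)\,|\,\mathrm{pt}).$$
The first term equals $(D\cdot\beta)\,\mathsf{GW}_{E,\beta,m}$. This follows from (10), the divisor equation, and the degeneration of $E$ to a nodal cubic, see [OP1].

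For the second term, let $u=(\gamma,\mu)$ and let $P_\eta$ be the fiber over $\eta\in S^{[n]}$ of the space $P$ of Section 3.1. As in Lemma 3.2, $\operatorname{Quot}(I_\eta,(0,\gamma,\mu))$ is the zero locus of the tautological section on $P_\eta$. Its unreduced virtual tangent class is $R=T_{P_\eta}-V^1(1)-1$. Lemma 2.2 gives
$$\mathsf Q_{n,u}=\int_{P_\eta}e(V^1(1))\,c_{\operatorname{rk}R+1}(R).\tag{11}$$
By Lemma 3.1(c), it follows that $U_u(\tau_0(D)|\mathrm{pt})=(-1)^{\mu+1}(D\cdot\gamma)\,\mathsf Q_{n,u}$. Proposition 4.1 now gives (a).

(b) Let $\gamma^2=2h-2$, so that $n_1=\mu+n+h-1$. Pushing (11) forward to $S^{[n_1]}$ gives
$$\mathsf Q_{n,u}=\operatorname{Res}_{z=0}\int_{S^{[n_1]}}c(T_{S^{[n_1]}})\,\frac{c(V(1))}{e(V(1))},$$
where $z=c_1(\mathcal O(1))$ is now a formal variable. Here $V=(h+1-n)-(y^{[n_1]})^\vee$, and $y^{[n_1]}$ is the tautological class of $y=I_\eta(\gamma)^\vee$. The $K$-class $y$ has rank 1, with $c_1^2=2h-2$ and $c_2=n$.

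By [EGL, Thm. 4.2], the logarithm of the generating series of such multiplicative integrals is linear in the Chern numbers of $(S,y)$. Hence
$$\sum_\mu\mathsf Q_{n,u}\,p^{n_1}=\operatorname{Res}_{z=0}\,a_1^h\,a_2^n\,a_3$$
for universal $a_i\in\mathbb Q((z))[[p]]$, with $a_1\equiv(1+z)/z$ modulo $p$. So $\mathsf Q_{n,u}$ depends on $\gamma$ only through $h$. It vanishes for $h<0$, as one sees by taking $\gamma=\mathsf s+h\mathsf f$.

In the new coordinate $v=1/a_1$, the residue is the coefficient of $v^{h-1}$ in $a_2^na_3\,dz/dv$. Summing over $h$ gives $p^n\mathsf Q_n(p,pv)=a_2^na_3\,dz/dv$, and therefore
$$\mathsf Q_n=\mathsf Q_0\,(\mathsf Q_1/\mathsf Q_0)^n.$$

The two initial series are found as in [O1, §6.1]. Sum (a) over primitive classes with weight $q^{h-1}(-p)^m$. For $n=0$ and $n=1$, the Donaldson–Thomas series are $-1/(\Theta^2\Delta)$ and $-24\wp/\Delta$ by (1), where $\wp$ is the Weierstrass function. The Gromov–Witten series are $0$ and $-2E_2/\Delta$, by the primitive Yau–Zaslow formula. Using $\wp-E_2/12=-(p\frac d{dp})^2\log\Theta$, we obtain $\mathsf Q_0=1/(\Theta^2\Delta)$ and $\mathsf Q_1=\mathbf G\,\mathsf Q_0$. ∎
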